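\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\def\calF{\mathcal{F}}

\begin{document}

\title{Weighted Geometric Hitting Set for Line-Separable Disks in Optimal Time and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We are given $n$ weighted points and $m$ disks in the plane, and seek a minimum-weight subset of the points that meets every disk. We study the case in which a line separates the points from the disk centers and any two disk boundaries meet at most once on the side of the points. This includes the case of disks centered on a line. For unit weights, Liu and Wang solved the problem in $O(m\log^2 n+(n+m)\log(n+m))$ time. We give a deterministic algorithm that handles arbitrary positive weights in $O((n+m)\log(n+m))$ time, which is optimal for $m=n$. The same bound follows for weighted hitting set and weighted coverage with line-constrained disks, line-separable unit disks, or lower half-planes. For $m=n$, the best bound previously available for these problems was $O(n^{3/2}\log^2 n)$. For weighted hitting set with arbitrary half-planes, we lower the bound from $O(n^{5/2}\log^2 n)$ to $O(n^2\log n)$. The key fact is that the usual reduction to interval coverage, which may create $\Theta(nm)$ weighted intervals, needs only $2n+m$ of them.
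\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a set $S$ of $m$ closed disks in the plane and a set $P$ of $n$ points, where each point $p$ has a weight $w(p)>0$. A point \emph{hits} the disks that contain it, and a subset of $P$ that hits all of $S$ is a \emph{hitting set}. Finding a hitting set of minimum total weight is NP-hard, already in the \emph{unweighted} case where all weights are equal; see, e.g., \cite{MR10}.

This paper concerns the \emph{line-separable single-intersection} version. Here a line $\ell$ has $P$ on one closed side and the disk centers on the other, and the boundaries of two distinct disks share at most one point on the closed side containing $P$. Liu and Wang~\cite{LW24u} solved the unweighted case in $O(m\log^2 n+(n+m)\log(n+m))$ time. They also showed, using a technique of Chan and Zheng~\cite{CZ}, that $O((n+m)\log(n+m))$ comparisons suffice in the algebraic decision tree model. We strengthen their theorem in two ways: we remove the $m\log^2 n$ term from the actual running time, and we allow arbitrary weights. We know of no earlier near-linear algorithm for the weighted problem, even when all disks are congruent or all are centered on $\ell$.

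\subsection{Related work}

In the \emph{line-constrained} version, the centers lie on a line and the points are unrestricted. Liu and Wang~\cite{LW23h} solved its weighted case in $O((n+m)\log(n+m)+\kappa\log m)$ time, where $\kappa=O(m^2)$ counts the intersecting pairs of disks. Pedersen and Wang~\cite{PW22} had obtained the same bound for the companion \emph{coverage} problem, in which the disks carry the weights and must cover $P$. Both papers reduce the problem to covering points on a line by weighted intervals, of which there may be quadratically many.

For the rest of this subsection let $m=n$. With line-separable unit disks, and with lower half-planes, hitting set and coverage are equivalent by duality. The unweighted problems take $O(n\log n)$ time~\cite{LW23c,WX24}. For weighted lower half-planes, an early polynomial algorithm is due to Chan and Grant~\cite{CG14}, and Pedersen and Wang~\cite{PW22} achieved $O(n^2\log n)$. The fastest weighted algorithm we know for either class is that of Liu and Wang~\cite{LW24w}, which uses cuttings and takes $O(n^{3/2}\log^2 n)$ time.

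For arbitrary half-planes, unweighted hitting set takes $O(n\log n)$ time~\cite{LW25o}. The weighted problems were first solved by Har-Peled and Lee~\cite{HL12}. The best previous bounds are $O(n^{5/2}\log^2 n)$ for hitting set~\cite{LW25w} and $O(n^{7/2}\log^2 n)$ for coverage~\cite{LW24w}.

\subsection{Our result}

We solve the weighted line-separable single-intersection problem in $O((n+m)\log(n+m))$ deterministic time. The algorithm works for the regions below any family of pseudo-lines. Table~\ref{tab} lists the consequences, which are proved at the end of Section~\ref{sec:impl}.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Problem & Previous bound & This paper\\ \hline
Single-intersection hitting set, unweighted & $O(n\log^2 n)$ \cite{LW24u} & $O(n\log n)$\\
Single-intersection hitting set & no subquadratic bound & $O(n\log n)$\\
Line-constrained hitting set and coverage & $O(n^{3/2}\log^2 n)$ \cite{LW24w} with lifting & $O(n\log n)$\\
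Line-separable unit-disk hitting set and coverage & $O(n^{3/2}\log^2 n)$ \cite{LW24w} & $O(n\log n)$\\
Lower half-plane hitting set and coverage & $O(n^{3/2}\log^2 n)$ \cite{LW24w} & $O(n\log n)$\\
Half-plane hitting set & $O(n^{5/2}\log^2 n)$ \cite{LW25w} & $O(n^2\log n)$\\
Half-plane coverage & $O(n^{7/2}\log^2 n)$ \cite{LW24w} & $O(n^3\log n)$
\end{tabular}
\medskip
\caption{Bounds for $m=n$. All rows except the first are weighted.}
\label{tab}
\end{table}

We start from the interval reduction of \cite{PW22,LW23h}. Once the disks are ordered from left to right, the disks hit by a point split into maximal consecutive \emph{runs}, and one looks for a cheapest cover of $S$ by runs. The closest precedent for our next step is due to Wang and Xue~\cite{WX24}. For unweighted lower half-plane coverage, they showed that one run per half-plane suffices, because every other run is contained in a chosen one. That argument does not respect weights, since the containing run may be more expensive. We discard a run only when it lies inside a run of a \emph{lighter} point. A single point may then keep many runs, but we prove that at most $2n+m$ survive altogether. We then find each survivor in logarithmic amortized time.

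\paragraph{\bf The line-constrained problem.}
Reflecting the points into one side of the line gives a single-intersection instance~\cite{LW24u}, so our theorem applies. The standard lifting $(x,y)\mapsto(x,x^2+y^2)$ also turns disks centered on the $x$-axis into lower half-planes. Combined with earlier half-plane algorithms, this already gives $O(n\log n)$ time without weights and $O(n^{3/2}\log^2 n)$ time with weights for $m=n$. Table~\ref{tab} compares against this stronger baseline. The lifting does not apply when the centers are not collinear.

\paragraph{\bf The unit-disk case.}
Congruent disks with centers on one side of $\ell$ always satisfy the single-intersection condition. Hence both weighted problems for them are solved in $O((n+m)\log(n+m))$ time.

\paragraph{\bf The half-plane hitting set problem.}
Lower half-planes are covered directly by our pseudo-line algorithm. Arbitrary half-planes require at most $n$ calls to it. We do not claim that the last two rows of Table~\ref{tab} are optimal.

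\paragraph{\bf Lower bound.}
Wang and Xue~\cite{WX24} proved an $\Omega(n\log n)$ bound for unweighted lower half-plane coverage in the algebraic decision tree model. Their reduction carries over to disks. The unit disk centered at $(a,0)$ contains $(b,1)$ exactly when $a=b$. Thus deciding whether a hitting set exists is at least as hard as set inclusion, which requires $\Omega(n\log n)$ time in that model~\cite{BO83}. The first five rows of Table~\ref{tab} are therefore tight.

\paragraph{\bf Outline.}
Section~\ref{sec:pre} converts the disks into pseudo-lines. Section~\ref{sec:alg} states the algorithm and the main theorems. Section~\ref{sec:correct} proves correctness and bounds the number of surviving runs. Section~\ref{sec:impl} gives the implementation and derives the other results.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM with square roots and need no general position assumption. The coordinates of a point $p$ are $x(p)$ and $y(p)$. We fix a total order $\prec$ on $P$ by increasing $x$-coordinate, breaking ties arbitrarily.

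Continuous functions $f_1,\ldots,f_m:\mathbb{R}\to\mathbb{R}$ form an \emph{ordered family of pseudo-lines} if for all $i<j$ there is a number $\chi_{ij}$ such that $f_i>f_j$ on $(-\infty,\chi_{ij})$ and $f_i<f_j$ on $(\chi_{ij},\infty)$. We require that $f_i(x)$ and $\chi_{ij}$ be computable in $O(1)$ time. Lines listed by strictly increasing slope are an example. A point $p$ \emph{hits} the index $i$ if $y(p)\le f_i(x(p))$.

\begin{lemma}\label{lem:pseudo}
In $O(n+m\log m)$ time, a line-separable single-intersection instance can be recognized as infeasible or converted into an instance with the same hitting sets on an ordered family of at most $m$ pseudo-lines.
\end{lemma}
\begin{proof}
Choose coordinates so that $\ell$ is the $x$-axis and $P$ lies on or above it. If a disk misses $\ell$, then it cannot be hit. Otherwise, as its center is not above $\ell$, the part of a disk $s_i$ on or above $\ell$ is a cap $\{(x,y): l_i\le x\le r_i,\ 0\le y\le g_i(x)\}$. The function $g_i$ vanishes at $l_i$ and $r_i$ and is positive between them.

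If $[l_j,r_j]\subseteq[l_i,r_i]$, then the cap of $s_j$ lies in that of $s_i$. Indeed, $g_i-g_j\ge0$ at $l_j$ and at $r_j$, so a negative value in between would force two common points of the boundaries. In this situation $s_i$ is redundant. As in \cite{LW24u}, we remove redundant disks by sorting and scanning the intervals, keeping one disk from each group with equal intervals. We number the remaining disks so that both $l_i$ and $r_i$ strictly increase, and set
\[
f_i(x)=\begin{cases}x-l_i & x<l_i,\\ g_i(x) & l_i\le x\le r_i,\\ r_i-x & x>r_i.\end{cases}
\]
Since $f_i<0$ outside $[l_i,r_i]$, a point of $P$ lies in $s_i$ if and only if it hits the index $i$.

Let $i<j$. If $r_i\le l_j$, the definition holds with $\chi_{ij}=(r_i+l_j)/2$. Otherwise $l_i<l_j<r_i<r_j$, and we have $f_i>f_j$ on $(-\infty,l_j]$ and $f_i<f_j$ on $[r_i,\infty)$. In between, the two arcs meet by continuity, and they meet only once by hypothesis. \qed
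\end{proof}

From now on, the input is $P$ together with an ordered family $f_1,\ldots,f_m$, and we assume $m\ge2$. An \emph{interval} is a nonempty set $[a,b]$ of consecutive indices. Let $S(p)$ be the set of indices hit by $p$. A set $A\subseteq P$ \emph{hits} an index if one of its points does. It \emph{serves} an interval $I$ if $I\subseteq S(q)$ for a \emph{single} point $q\in A$.

\paragraph{\bf The crossing property.}
The combinatorial part of the paper uses the geometry only through the following fact. Similar facts for disks underlie the proofs in \cite{LW24u}.

\begin{observation}\label{obs:cross}
Let $p,q\in P$ and $c\in S(q)\setminus S(p)$. If $q\prec p$, then $S(p)\cap[1,c]\subseteq S(q)$. If $p\prec q$, then $S(p)\cap[c,m]\subseteq S(q)$.
\end{observation}
\begin{proof}
Take any $j\in S(p)\setminus S(q)$. Then $f_c>f_j$ at $x(q)$ and $f_j>f_c$ at $x(p)$. Of two pseudo-lines, the one with the smaller index is the higher one to the left of their crossing. Hence $j>c$ if $q\prec p$, and $j<c$ if $p\prec q$. \qed
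\end{proof}

\section{The algorithm description}
\label{sec:alg}

List the points as $p_1,\ldots,p_n$ by nondecreasing weight, breaking ties arbitrarily. Let $P_t=\{p_1,\ldots,p_t\}$ and $P_0=\emptyset$.

\begin{definition}
A \emph{run} of a point $p$ is a maximal interval contained in $S(p)$. Its \emph{owner} is $p$ and its weight is $w(p)$.
\end{definition}

\begin{definition}
A run of $p_t$ is \emph{essential} if $P_{t-1}$ does not serve it.
\end{definition}

\paragraph{\bf Algorithm description.}
We proceed in three main steps.
\begin{enumerate}
\item For each index $c$, compute the smallest $t$ such that $p_t$ hits $c$, and call it $\mu(c)$. If some index is hit by no point, report that there is no hitting set.

\item For $t=1,\ldots,n$, compute the essential runs of $p_t$. Section~\ref{sec:correct} shows that there are at most $2n+m$ in total.

\item Compute a minimum-weight cover of $[1,m]$ by essential runs, and return the owners of the runs used.

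For this we use the standard dynamic program (see, e.g., \cite{PW22}). The minimum weight $\delta(j)$ needed to cover $[1,j]$ satisfies $\delta(0)=0$ and
\[
\delta(j)=\min\{w(I)+\delta(a-1): I=[a,b]\text{ is an essential run containing }j\}.
\]
We scan $j=1,\ldots,m$ and keep the runs containing $j$ in a heap, keyed by $w(I)+\delta(a-1)$. Backtracking recovers the cover. This step takes $O((n+m)\log(n+m))$ time.
\end{enumerate}

Section~\ref{sec:impl} implements the first two steps within the same bound, which gives the following theorem.

\begin{theorem}\label{thm:pseudo}
For $n$ positively weighted points and an ordered family of $m$ pseudo-lines, one can compute a minimum-weight hitting set, or determine that none exists, in $O((n+m)\log(n+m))$ time.
\end{theorem}

Together with Lemma~\ref{lem:pseudo}, it yields our main result.

\begin{theorem}\label{thm:main}
The minimum-weight hitting set problem for $n$ points and $m$ disks in the line-separable single-intersection case can be solved deterministically in $O((n+m)\log(n+m))$ time.
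\end{theorem}

\section{Algorithm correctness}
\label{sec:correct}

We first justify the third step and then bound the output of the second.

\paragraph{\bf Correctness of the third main step.}
The first half of the next proof is the known reduction to intervals~\cite{PW22,LW23h}, which we prove here in the generality we need.

\begin{lemma}\label{lem:reduce}
If a hitting set exists, then the essential runs cover $[1,m]$, and the owners of any minimum-weight cover by essential runs form a minimum-weight hitting set.
\end{lemma}
\begin{proof}
Let $Q$ be an optimal hitting set. We cut $[1,m]$ into intervals from left to right. If $a$ is the first remaining index, we choose $q\in Q$ and $b$ with $[a,b]\subseteq S(q)$ and $b$ as large as possible, and assign $[a,b]$ to $q$. Suppose $b<m$, and let $q'$ be the next point chosen. Then $b+1\in S(q')\setminus S(q)$. If $q'\prec q$, Observation~\ref{obs:cross} gives $[a,b+1]\subseteq S(q')$, contrary to the choice of $b$. So $q\prec q'$, and no point is chosen twice.

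For each interval $I$ of this partition, let $t$ be the smallest number with $I\subseteq S(p_t)$. The run of $p_t$ containing $I$ is essential, and it weighs no more than the point to which $I$ was assigned. These runs cover $[1,m]$ with total weight at most $w(Q)$. Conversely, the owners of any cover by runs form a hitting set whose weight is at most that of the cover. \qed
\end{proof}

\subsection{The number of essential runs}

Fix $t$. Call an index $c\notin S(p_t)$ a \emph{left barrier} if it is hit by some $q\in P_{t-1}$ with $q\prec p_t$. Call it a \emph{right barrier} if it is hit by some $q\in P_{t-1}$ with $p_t\prec q$. Let $\lambda_t$ be the largest left barrier, or $0$ if there is none. Let $\rho_t$ be the smallest right barrier, or $m+1$ if there is none. The \emph{window} of $p_t$ is the possibly empty set
\[
W_t=\{c:\lambda_t<c<\rho_t\}.
\]
Windows appear only in the analysis; the algorithm never computes them.

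\begin{lemma}\label{lem:window}
\begin{enumerate}
\item Every interval $I\subseteq S(p_t)$ that $P_{t-1}$ does not serve lies in $W_t$.
\item Every index of $W_t$ that is hit by $P_{t-1}$ is hit by $p_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\lambda_t>0$, and let $q\in P_{t-1}$ with $q\prec p_t$ hit $\lambda_t$. Since $\lambda_t\notin S(p_t)$, the interval $I$ lies entirely on one side of $\lambda_t$. If it were on the left, Observation~\ref{obs:cross} would give $I\subseteq S(q)$, and $P_{t-1}$ would serve $I$. So $I$ is to the right of $\lambda_t$. Symmetrically, it is to the left of $\rho_t$.

For the second statement, an index hit by $P_{t-1}$ and missed by $p_t$ is a left or right barrier. It is therefore at most $\lambda_t$ or at least $\rho_t$. \qed
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2n+m$ essential runs.
\end{lemma}
\begin{proof}
The leftmost and rightmost essential runs of the points number at most $2n$. Call the other essential runs \emph{inner}. A \emph{block} of $P_t$ is a maximal interval all of whose indices are hit by $P_t$.

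Let $[a,b]$ be an inner run of $p_t$. The point $p_t$ has an essential run on each side of $[a,b]$, and both lie in $W_t$ by Lemma~\ref{lem:window}(1). Hence $a-1$ and $b+1$ belong to $W_t$. Neither is hit by $p_t$, so by Lemma~\ref{lem:window}(2) neither is hit by $P_{t-1}$. It follows that $[a,b]$ is a block of $P_t$.

An interval can be an essential run of only one point, namely the first point that hits all of it. So it remains to show that at most $m$ distinct intervals occur as blocks of $P_1,\ldots,P_n$. Let $B$ be such an interval, and let $t$ be the smallest number for which it is a block of $P_t$. Then $B$ contains an index $c$ with $\mu(c)=t$, since otherwise it would already be a block of $P_{t-1}$. Charge $B$ to $c$. An index $c$ can be charged only by the one block of $P_{\mu(c)}$ that contains it, which proves the bound. \qed
\end{proof}

\section{Algorithm implementation}
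\label{sec:impl}

The first two steps use envelopes of pseudo-lines, so we begin with their basic properties. For a nonempty index set $F$, let $U_F=\max_{i\in F}f_i$. For $i\in F$, the set of $x$ with $f_i(x)=U_F(x)$ is the intersection of the half-lines $[\chi_{hi},\infty)$ for $h<i$ and $(-\infty,\chi_{ij}]$ for $j>i$, where $h,j\in F$. If this set has positive length, we say that $i$ is \emph{visible} and call the set the \emph{edge} of $i$. The edges cover $\mathbb{R}$ and appear in index order. Consecutive visible indices $i<j$ have the breakpoint $\chi_{ij}$. Likewise, each pseudo-line contributes at most one edge to a lower envelope.

\begin{observation}\label{obs:bridge}
Let $F$ and $F'$ be nonempty with $\max F<\min F'$. There is a number $\beta$, called the \emph{bridge}, such that $U_F>U_{F'}$ on $(-\infty,\beta)$ and $U_F<U_{F'}$ on $(\beta,\infty)$.
\end{observation}
\begin{proof}
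We have $U_F>U_{F'}$ to the left of all crossings and $U_F<U_{F'}$ to the right of all crossings. So the two are equal at some $\beta$. If $j\in F'$ attains $U_{F'}(\beta)$, then $\beta\ge\chi_{ij}$ for every $i\in F$, and hence $f_j>U_F$ on $(\beta,\infty)$. The other side is symmetric. \qed
\end{proof}

Let $T$ be a balanced binary tree with leaves $1,\ldots,m$. The next lemma implements the first step. Its proof adapts the amortization used for deletion-only convex hulls by Chazelle~\cite{Ch85} and by Hershberger and Suri~\cite{HS92}, which Wang and Zhao~\cite{WZ22} applied to unit circular arcs. The fully dynamic pseudo-line structure of Agarwal et al.~\cite{ACHM} would cost an extra logarithmic factor.

\begin{lemma}\label{lem:first}
Given the order $p_1,\ldots,p_n$, all values $\mu(c)$ can be computed in $O((n+m)\log m)$ time.
\end{lemma}
\begin{proof}
We maintain the upper envelope of the pseudo-lines under deletions. For $t=1,\ldots,n$, we repeatedly find a highest remaining pseudo-line $f_c$ at $x(p_t)$. If $p_t$ hits $c$, we set $\mu(c)=t$ and delete $c$. If not, or if nothing remains, we move on to $t+1$. Indices left at the end are hit by no point. This takes at most $n+m$ queries and $m$ deletions.

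For a node $\nu$ of $T$, let $F_\nu$ be the set of remaining indices below $\nu$, and let $U_\nu$ be their upper envelope. We store the visible indices of $F_\nu$ in a sorted doubly linked list $\Lambda_\nu$. A table gives the list entry, if any, of each index at each of its ancestors.

Let $L$ and $R$ be the left and right children of $\nu$. If one of $F_L,F_R$ is empty, then $\Lambda_\nu$ is a copy of the other child's list. Otherwise we store their bridge $\beta_\nu$. In this case $\Lambda_\nu$ consists of the prefix of $\Lambda_L$ whose edges meet $(-\infty,\beta_\nu)$, followed by the suffix of $\Lambda_R$ whose edges meet $(\beta_\nu,\infty)$. We also store the last index $e_\nu$ of the prefix and the first index $e'_\nu$ of the suffix. Merging bottom-up builds all of this in $O(m\log m)$ time. A query descends $T$ in $O(\log m)$ time, comparing its $x$-coordinate with the bridges and avoiding empty children.

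Now consider deleting an index $s$. At an ancestor $\nu$ of $s$, the envelope can change only in the interior of the edge of $s$, and the other edges can only grow. Let $N_\nu$ be the set of indices that become visible at $\nu$. These take the place of $s$ in $\Lambda_\nu$, and $N_\nu=\emptyset$ if $s$ was not visible. We update the ancestors bottom-up. By symmetry, assume that $s$ is below $L$. We show that $\nu$ can be updated in $O(1+|N_L|+|N_\nu|)$ time.

\begin{enumerate}
\item If $F_R=\emptyset$, we copy the change made to $\Lambda_L$. In the remaining cases $F_R\neq\emptyset$.

\item If $s\notin\Lambda_\nu$, then the edge of $s$ in $U_L$, if there is one, lies in $[\beta_\nu,\infty)$. Thus $U_L$ is unchanged on $(-\infty,\beta_\nu]$, and nothing stored at $\nu$ changes.

\item If $s\in\Lambda_\nu$ and $s\ne e_\nu$, then the edge of $s$ ends strictly before $\beta_\nu$. The bridge stays where it is, and we replace $s$ by $N_L$ in $\Lambda_\nu$.

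\item If $s=e_\nu$ and $F_L$ becomes empty, we replace $s$ by the part of $\Lambda_R$ preceding $e'_\nu$. This part is $N_\nu$.

\item Otherwise $s=e_\nu$ and $F_L$ stays nonempty. Let $x_0$ and $x_1$ be the ends, possibly infinite, of the old edge of $s$ in $U_L$, so that $x_0<\beta_\nu\le x_1$. The function $U_L$ has not increased, and it is unchanged at $x_0$ if $x_0$ is finite. Hence the new bridge $\beta'$ lies in $(x_0,\beta_\nu]$.

Between $x_0$ and $x_1$, the new $U_L$ is formed by $N_L$ and at most two former list neighbors of $s$. We scan these to locate $\beta_\nu$. We then sweep leftward from $\beta_\nu$ along $\Lambda_L$ and $\Lambda_R$ together, starting at $e'_\nu$ in $\Lambda_R$. Between consecutive breakpoints we test in $O(1)$ time whether the two current pseudo-lines cross, and we stop at $\beta'$.

The sweep passes $O(1+|N_L|)$ breakpoints of $U_L$. Every breakpoint of $U_R$ that it passes, except possibly the last, exposes an index of $\Lambda_R$ that joins $N_\nu$. We replace $s$ by the members of $N_L$ whose edges meet $(-\infty,\beta')$, followed by the exposed indices. Finally we reset $\beta_\nu$, $e_\nu$ and $e'_\nu$.
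\end{enumerate}

An index that is visible at a node stays visible there until it is deleted. So each index enters $N_\nu$ at most once for each of its $O(\log m)$ ancestors $\nu$, and all deletions together take $O(m\log m)$ time. \qed
\end{proof}

A \emph{run query} gives a point $p$ and an index $c\in S(p)$, and asks for the run of $p$ containing $c$. We answer it with lower envelopes and fractional cascading, the same tools that Liu and Wang~\cite{LW24u} use to detect their prunable points.

\begin{lemma}\label{lem:run}
After $O(m\log m)$ preprocessing time, a run query takes $O(\log m)$ time.
\end{lemma}
\begin{proof}
At each node of $T$, store the lower envelope of all pseudo-lines below it. These envelopes have total size $O(m\log m)$ and are built in that time by merging. Call a node \emph{full} if $p$ is on or below its envelope, that is, if $p$ hits all of its indices.

To find the first index after $c$ that $p$ misses, climb from the leaf $c$ until reaching a node with a right sibling that is not full. If there is no such node, the run ends at $m$. Otherwise descend from that sibling, always to the leftmost child that is not full. The left end of the run is found symmetrically.

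The search visits a connected set of $O(\log m)$ nodes, and each test takes $O(1)$ time once $x(p)$ is located among the breakpoints at the node. For sorted lists of total size $N$ on a tree of bounded degree, fractional cascading~\cite{CG86} takes $O(N)$ preprocessing time. It then locates one value in the lists of $k$ connected nodes, chosen on-line, in $O(\log N+k)$ time. \qed
\end{proof}

\paragraph{\bf The frontier and its links.}
We turn to the second step. At the start of round $t$, we hold the \emph{frontier} $\calF$, the family of maximal intervals served by $P_{t-1}$. Each member is stored with a point of $P_{t-1}$ that hits all of it. No member contains another, so we can list them as $[a_1,b_1],[a_2,b_2],\ldots$ with both endpoints strictly increasing.

Two consecutive members with $a_{h+1}\le b_h+1$ form a \emph{link}. Its \emph{span} is
\[
[u,v]=[a_{h+1}-1,\ b_h+1].
\]
Let $q^-$ and $q^+$ be the points stored with its first and second member. Spans have three properties.
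\begin{enumerate}
\item[(S1)] We have $u<v$, $[u,v-1]\subseteq S(q^-)$ and $[u+1,v]\subseteq S(q^+)$. This is because $a_h\le u\le b_h$ and $a_{h+1}\le v\le b_{h+1}$.
\item[(S2)] $P_{t-1}$ does not serve $[u,v]$. Indeed, the first $h$ members end before $v$ and the others start after $u$.
\item[(S3)] Both $u$ and $v$ strictly increase from each link to the next.
\end{enumerate}
We keep the members of $\calF$ in one balanced search tree and the links in another. Each tree has at most $m$ items. A link is \emph{closed} in round $t$ if its span is contained in $S(p_t)$. This can be tested with at most one run query.

\begin{observation}\label{obs:seed}
A run of $p_t$ is essential if and only if it contains an index $c$ with $\mu(c)=t$ or the span of a closed link.
\end{observation}
\begin{proof}
Either condition is sufficient, the second by (S2). Conversely, let $[a,b]$ be an essential run containing no $c$ with $\mu(c)=t$. Then each of its indices is hit by $P_{t-1}$ and lies in a member of $\calF$. Let $h$ be the largest number with $a_h\le a$. We have $b_h\ge a$ because $a$ lies in some member, and $b_h<b$ because $[a,b]$ is not served. The index $b_h+1\in[a,b]$ lies in a later member, so $a_{h+1}\le b_h+1$. Thus members $h$ and $h+1$ form a link. Since $a_{h+1}>a$, its span lies in $[a,b]$. \qed
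\end{proof}

It remains to find the closed links. A binary search that made a run query at each step would take $O(\log^2 m)$ time. The next proof chooses each direction in constant time, without testing whether the current link is closed.

\begin{lemma}\label{lem:closed}
If $k$ links are closed in round $t$, they can be found in $O((1+k)\log m)$ time.
\end{lemma}
\begin{proof}
By (S2) and Lemma~\ref{lem:window}(1), the span of a closed link lies in $W_t$. By (S1) and Lemma~\ref{lem:window}(2), a link whose span lies in $W_t$ is closed. By (S3), the closed links are therefore consecutive in the sequence of links.

For a link with span $[u,v]$ and points $q^-,q^+$, define
\[
q=\begin{cases}q^- & \text{if } u\notin S(p_t),\\ q^+ & \text{if } u\in S(p_t).\end{cases}
\]
The link \emph{points right} if $q\prec p_t$, and it \emph{points left} otherwise. This takes $O(1)$ time to evaluate.

We claim that if a link is not closed, then all closed links lie on the side to which it points. First, its span contains an index $c\in S(q)\setminus S(p_t)$. If $u\notin S(p_t)$, take $c=u$. Otherwise take any index of $[u+1,v]$ missed by $p_t$. In both cases $c\in S(q)$ by (S1). If $q\prec p_t$, then $c$ is a left barrier, so $\lambda_t\ge u$ and every closed span starts after $u$. If $p_t\prec q$, then $c$ is a right barrier, so $\rho_t\le v$ and every closed span ends before $v$. The claim follows from (S3).

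Now descend the search tree of links, going in the direction in which each visited link points, until reaching an empty subtree. The descent ends between two consecutive links $G$ and $G'$. Here $G$ is the last link at which we went right and $G'$ is the last at which we went left; one of them is absent if we end at an extreme of the sequence. If neither is closed, the claim places every closed link strictly between them, so there is none.

Hence we can find all closed links by scanning leftward from $G$ and rightward from $G'$, stopping each scan at the first link that is not closed. This uses $O(\log m)$ time for the descent and at most $k+2$ run queries. \qed
\end{proof}

\begin{lemma}\label{lem:second}
Given the values $\mu(c)$, all essential runs can be computed in $O((n+m)\log m)$ time.
\end{lemma}
\begin{proof}
Group the indices by $\mu$ and start with $\calF=\emptyset$. In round $t$, find the closed links by Lemma~\ref{lem:closed}. Make a run query for $p_t$ at each index $c$ with $\mu(c)=t$ and at the left end of each closed span. Sort the answers and remove duplicates. By Observation~\ref{obs:seed}, the result is the set of essential runs of $p_t$.

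Next insert these runs into $\calF$ one at a time, each stored with $p_t$. Such a run $I=[a,b]$ lies in no current member, since it is essential and the runs of $p_t$ are disjoint. The members contained in $I$ are consecutive, beginning with the first member whose left endpoint is at least $a$. We delete them and put $I$ in their place. We remove the links whose two members are no longer present and consecutive, and we add the at most two links involving $I$. Every interval served by $P_t$ is either served by $P_{t-1}$ or contained in an essential run of $p_t$. So after these insertions $\calF$ is the frontier for round $t+1$.

By Lemma~\ref{lem:count}, there are at most $2n+m$ insertions into $\calF$ over all rounds. They create at most $2(2n+m)$ links. Each member and each link is deleted at most once, so all tree updates take $O((n+m)\log m)$ time. A link closed in round $t$ has its span served by $P_t$, so by (S2) it is absent from all later rounds. Thus $O(n+m)$ closed links are found in total. The searches, run queries and sorting therefore also take $O((n+m)\log m)$ time. \qed
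\end{proof}

Sorting $P$ takes $O(n\log n)$ time. Lemmas~\ref{lem:reduce}, \ref{lem:count}, \ref{lem:first} and~\ref{lem:second} now prove Theorem~\ref{thm:pseudo}, and with it Theorem~\ref{thm:main}.

\paragraph{\bf Line-constrained disks, unit disks and lower half-planes.}
Each of these classes reduces to Theorem~\ref{thm:pseudo} or Theorem~\ref{thm:main}, for coverage as well as for hitting set.

\begin{corollary}\label{cor:special}
Weighted hitting set and weighted coverage can be solved in $O((n+m)\log(n+m))$ time for lower half-planes, for line-constrained disks, and for line-separable unit disks.
\end{corollary}
\begin{proof}
To hit lower half-planes, keep only the lowest bounding line of each slope, sort by slope, and apply Theorem~\ref{thm:pseudo}. For coverage, note that $y\le ax+b$ is equivalent to $-b\le xa-y$. So each weighted half-plane becomes a weighted point $(a,-b)$, and each point $(x,y)$ becomes the half-plane $Y\le xX-y$ that must be hit.

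The disk with center $(c,0)$ and radius $r$ contains $(x,y)$ if and only if $x^2+y^2\le 2cx+r^2-c^2$. Mapping $(x,y)$ to $(x,x^2+y^2)$ thus turns both line-constrained problems into problems on lower half-planes.

If two distinct unit circles meet in two points, these points are symmetric about the midpoint of the centers. Suppose the centers are on or below $\ell$ and both points are on or above it. Then both points and both centers lie on $\ell$. This is impossible, since the two points span the perpendicular bisector of the centers. So Theorem~\ref{thm:main} applies to hitting set. Coverage reduces to hitting set by exchanging the roles of points and centers and reflecting in $\ell$. \qed
\end{proof}

\paragraph{\bf Arbitrary half-planes.}
As in \cite{LW25w}, we enumerate the solution point that hits one fixed half-plane. A projective map then leaves only lower half-planes.

\begin{corollary}\label{cor:half}
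Weighted hitting set for $n$ points and $m$ closed half-planes can be solved in $O(n(n+m)\log(n+m))$ time. For $m=n$, weighted half-plane coverage can be solved in $O(n^3\log n)$ time.
\end{corollary}
\begin{proof}
Among coincident points keep only a lightest one. Pick any input half-plane $h$ and choose coordinates in which it has the form $x\le c$. Apply a shear $(x,y)\mapsto(x+\varepsilon y,y)$, with $\varepsilon>0$ small enough that all strict inequalities between $x$-coordinates of $P$ are preserved. Such an $\varepsilon$ is found by sorting. The points now have distinct $x$-coordinates, and the leftmost point of every hitting set lies in $h$.

Try each $o\in P\cap h$ as the leftmost point of the solution, and translate $o$ to the origin. The rest of the solution consists of points with $x>0$ and must hit the half-planes that miss $o$. Each such half-plane has the form $ax+by\ge1$. For $x>0$, this inequality is equivalent to $1/x\le b(y/x)+a$. After mapping $(x,y)$ to $(y/x,1/x)$, we therefore have an instance with lower half-planes, which Corollary~\ref{cor:special} solves. We add $o$ to its solution and return the best of the at most $n$ feasible results.

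For coverage, Pedersen and Wang~\cite{PW22} showed that an $O(\tau)$-time algorithm for weighted lower half-plane coverage gives an $O(n^2\tau)$-time algorithm for arbitrary half-planes. By Corollary~\ref{cor:special}, we may take $\tau=n\log n$. \qed
\end{proof}

\end{document}
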